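\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\wgen}[1]{\langle #1\rangle^{w}}
\DeclareMathOperator{\Lie}{Lie}
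\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\diag}{diag}
\title[The Lie correspondence for ind-groups]{The Lie correspondence and
the open mapping theorem for ind-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E65; Secondary 14L40, 14R20, 17B66}
\keywords{ind-group, Lie algebra, Lie correspondence, open mapping theorem,
automorphism group of an affine variety, logarithmic derivative}
\begin{document}
\begin{abstract}
We prove that the Lie algebra of a connected ind-group over an algebraically
closed field of characteristic zero is generated by the logarithmic
derivatives of any algebraic families that generate the ind-group.
This settles a question of Kraft and Zaidenberg: over an uncountable field,
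every surjective homomorphism of ind-groups has a surjective differential.
Over such a field we also show that a bijective homomorphism is a
homeomorphism, and is an isomorphism if its differential is injective.
All three assertions fail over every countable field, even for connected
affine ind-groups. We then establish Lie's theorems on the integration of
subalgebras and of homomorphisms for ind-groups. In particular, every Lie
algebra of vector fields on an affine variety that is generated by locally
nilpotent fields is the Lie algebra of a connected ind-group acting on the
variety.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero.
Varieties are reduced and separated. Let
\[
 G=\bigcup_{N\geq0}G_N,\qquad e\in G_0\subseteq G_1\subseteq\cdots,
\]
be an ind-group, not necessarily affine. A \emph{closed algebraic subset}
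of $G$ is a closed subvariety of some $G_N$.
By a \emph{family} in $G$ we mean a morphism $\alpha:M\to G$ from a smooth
irreducible variety, together with a marked point of $M$ that is sent to $e$.
Its right logarithmic derivative $\delta\alpha=d\alpha\cdot\alpha^{-1}$
is a $1$-form on $M$. The values of this form span a finite-dimensional
subspace $\fv(\alpha)\subseteq\Lie G$. The family is \emph{tangent} to a Lie
subalgebra $\h$ if $\fv(\alpha)\subseteq\h$.

An \emph{immersed subgroup} of $G$ is a subgroup equipped with a filtration
by closed algebraic subsets of $G$ that makes it an ind-group.
Closed subgroups are immersed but, as for Lie groups, the converse fails.
Countably many families $\alpha_i:M_i\to G$, $i\in I$, generate a connected
immersed subgroup $\wgen{\alpha_i\mid i\in I}$. It is the union of the Zariski
closures of all finite products of the sets $\alpha_i(M_i)^{\pm1}$.
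Every connected ind-group is of this form; see
Section~\ref{sec:immersed}.

\begin{theorem}\label{thm:main}
For countably many families $\alpha_i$, $i\in I$, in an ind-group $G$, one has
\[
 \Lie\wgen{\alpha_i\mid i\in I}
 =\langle\fv(\alpha_i)\mid i\in I\rangle_{\mathrm{Lie}}.
\]
Moreover, every vector of $\Lie G$ is the velocity at the marked point of a
family parametrized by a curve, and $\Lie G$ is spanned by the tangent spaces
$T_eZ$ of the closed algebraic subsets $Z\subseteq G$ that are smooth at $e$.
\end{theorem}

\begin{theorem}\label{thm:open}
Suppose that $\KK$ is uncountable, and let $q:G\to G'$ be a surjective
homomorphism of ind-groups.
\begin{enumerate}
\item The differential $dq_e:\Lie G\to\Lie G'$ is surjective.
\item If $\ker q$ is finite dimensional, then $q$ is open.
In particular, if $q$ is bijective, then it is a homeomorphism.
\item If $q$ and $dq_e$ are injective, then $q$ is an isomorphism of
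ind-groups.
\end{enumerate}
\end{theorem}

For algebraic groups, Theorem~\ref{thm:main} is classical
\cite[Section~7]{Bor}. For ind-groups, the difficulty is that $\Lie G$ is made
of Zariski tangent spaces at a singular point. Already $\Aut(\mathbb A^2)$
has no admissible filtration by varieties smooth at $e$ \cite{FK}.
Kraft and Zaidenberg introduced the ideal $L_G\subseteq\Lie G$ spanned by the
tangent spaces of the algebraic subsets smooth at $e$
\cite[Definition~7.1.1]{KZ}. They proved the analogue of
Theorem~\ref{thm:open}(1) for $L_G$ and left open the case of $\Lie G$
\cite[Section~1.11]{KZ}. Theorem~\ref{thm:main} shows that $L_G=\Lie G$,
and Theorem~\ref{thm:open}(1) answers their question.

For connected $G$, Furter and Kraft \cite{FK} proved assertion~(1) when $G'$
is a linear algebraic group, and assertion~(3) when $G'$ has a filtration by
varieties smooth at $e$. The hypothesis on $dq_e$ in~(3) is needed in general:
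the bijective homomorphism $\Aut\KK\langle x,y\rangle\to\Aut\KK[x,y]$
is not an isomorphism \cite{FK}. We do not know whether the hypothesis on the
kernel in~(2) can be removed.

Perepechko and Zaidenberg ask, more generally, whether
$\Lie\overline{q(G)}=dq_e(\Lie G)$ for every homomorphism $q$ with connected
source \cite[Remark~4.2]{PZ}. The next two statements answer this question.
The equality holds if closures are taken one filtration member at a time.
For the full closure it can fail, but the two Lie algebras always have the
same derived algebra.

\begin{corollary}\label{cor:image}
Let $q:G\to G'$ be a homomorphism of ind-groups with $G$ connected.
Set $\h:=dq_e(\Lie G)$ and $\fb:=\Lie\overline{q(G)}$.
Then $\bigcup_N\overline{q(G_N)}$ is a connected immersed subgroup with Lie
algebra $\h$, and $[\fb,\fb]=[\h,\h]$.
\end{corollary}

\begin{proposition}\label{prop:example}
There is an injective homomorphism of connected affine ind-groups with dense
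image whose differential is injective but not surjective.
If $\KK$ is countable, it can be chosen bijective and not open.
\end{proposition}

Thus each assertion of Theorem~\ref{thm:open} holds precisely when $\KK$ is
uncountable.

We turn to Lie's theorems. For a Lie subalgebra $\h\subseteq\Lie G$, let
$G(\h)$ be the subgroup generated by the images of all families that are
parametrized by curves and tangent to $\h$. For ideals, it was introduced as
an abstract group in \cite[Definition~3.1]{PZ}.

\begin{theorem}\label{thm:subgroups}
Let $G$ be an ind-group and $\h\subseteq\Lie G$ a Lie subalgebra.
Then $G(\h)$ is a connected immersed subgroup, and it is the largest one whose
Lie algebra is contained in $\h$. The following conditions are equivalent.
\begin{enumerate}
\item $\h$ is the Lie algebra of a connected immersed subgroup.
\item $\h$ is generated by the spaces $\fv(\alpha)$ for some set of families
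$\alpha$.
\item $\Lie G(\h)=\h$.
\end{enumerate}
\end{theorem}

Shafarevich asserted that a proper closed subgroup of a connected ind-group
has a smaller Lie algebra \cite{Sh}. This was disproved in
\cite[Theorem~17.3.1]{FK}, so a subgroup with a given Lie algebra need not be
unique. By Theorem~\ref{thm:subgroups}, there is nevertheless a largest
connected immersed one.

\begin{corollary}\label{cor:algebraic}
Let $H_i$, $i\in I$, be connected algebraic subgroups of an ind-group $G$, and
set $\h:=\langle\Lie H_i\mid i\in I\rangle_{\mathrm{Lie}}$.
Then $G(\h)$ contains every $H_i$ and has Lie algebra $\h$.
If $I$ is countable, then also $\Lie\wgen{H_i\mid i\in I}=\h$.
If $\KK$ is uncountable and the abstract group
$H:=\langle H_i\mid i\in I\rangle$ is closed, then $\Lie H=\h$.
\end{corollary}

\begin{corollary}\label{cor:derivations}
Let $R$ be a finitely generated $\KK$-algebra, not necessarily associative.
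Every Lie subalgebra of $\Der R$ generated by locally nilpotent derivations is
the Lie algebra of a connected affine ind-group acting regularly and
faithfully on $R$ by automorphisms.
\end{corollary}

For finite-dimensional $\h$, Corollary~\ref{cor:algebraic} is contained in
\cite[Theorem~A]{KZ}. In general, it gives the equality asked for in
\cite[Question~1]{KZ}, with an immersed subgroup in place of the closure of
$H$. For finite-dimensional Lie algebras of vector fields,
Corollary~\ref{cor:derivations} was obtained in \cite[Theorems~A and~E]{KZ},
building on \cite{CD}. One may also take $R$ to be a finitely generated Lie
algebra that is generated by $\ad$-locally nilpotent elements.
Then $R$ modulo its centre is the Lie algebra of an affine ind-group.

Homomorphisms can be integrated as well. A connected complex ind-group $G$ is
called \emph{simply connected} if every loop in any $G_N$ is null-homotopic in
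some $G_{N'}$, for the Euclidean topology.

\begin{theorem}\label{thm:homomorphisms}
Let $G=\wgen{\alpha_i\mid i\in I}$ and $G'$ be ind-groups, and let
$\varphi:\Lie G\to\Lie G'$ be a Lie algebra homomorphism.
Suppose that for each $\alpha_i:M_i\to G$ there is a family
$\beta_i:M_i\to G'$, with the same marked point, such that
$\delta\beta_i=\varphi\circ\delta\alpha_i$.
Then there are a connected ind-group $\widetilde G$ and homomorphisms
\[
 G\xleftarrow{\ \pi\ }\widetilde G\xrightarrow{\ \psi\ }G'
\]
such that $\pi$ is surjective with discrete central kernel, $d\pi_e$ is
bijective, and $d\psi_e=\varphi\circ d\pi_e$.
If $\KK=\CC$ and $G$ is simply connected, then $\varphi$ is the differential
of a unique homomorphism of ind-groups $G\to G'$.
\end{theorem}

The existence of the $\beta_i$ is clearly necessary for $\varphi$ to be the
differential of a homomorphism $G\to G'$.

The use of logarithmic derivatives in ind-groups comes from \cite{P,PZ}.
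We combine it with the algebra $D(G)$ of distributions supported at $e$,
a standard tool for algebraic and formal groups \cite[Chapter~II]{DG}.
This algebra contains the enveloping algebra $U(\h)$ of every subalgebra
$\h\subseteq\Lie G$. The tangency lemma (Lemma~\ref{lem:tangency}) asserts
that
\begin{equation}\label{eq:key}
 \fv(\alpha)\subseteq\h
 \quad\Longrightarrow\quad
 D\bigl(\overline{\alpha(M)},e\bigr)\subseteq U(\h).
\end{equation}
Passing to primitive elements bounds the whole Zariski tangent space of
$\overline{\alpha(M)}$, however singular this variety is.
The second ingredient is the closedness lemma (Lemma~\ref{lem:closed}).
It implies that a homomorphism with discrete kernel is finite on every closed
algebraic subset. Its proof examines the limits of $\gamma(s)\gamma(t)^{-1}$
as $s$ and $t$ approach the same end of a curve $\gamma$.
Such limits were used to construct one-dimensional subgroups of
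finite-dimensional groups by Peterzil and Steinhorn \cite{PS} and by Kamensky,
Starchenko, and Ye \cite{KSY}. The pole lemma of \cite[Section~3]{P} is an
infinitesimal counterpart for automorphism groups.

Section~\ref{sec:preliminaries} sets up immersed subgroups and distributions.
The two lemmas are proved in Sections~\ref{sec:tangency}
and~\ref{sec:closed}, and the theorems in Section~\ref{sec:proofs}.
Section~\ref{sec:applications} treats algebraically generated groups and
Proposition~\ref{prop:example}. It also contains applications to commutator
subgroups and to tame automorphisms.

\subsection*{Declaration of AI assistance}
The proofs and the text of this manuscript were produced by an AI model.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Ind-groups and immersed subgroups}\label{sec:immersed}

Our conventions on ind-varieties are those of \cite{FK}. Two filtrations are
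identified if each member of either lies in a member of the other.
We have $\Lie G=\bigcup_NT_eG_N$. The following facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] The identity component $G^\circ$ is open, closed, and of countable
index. It has an admissible filtration by irreducible varieties containing
$e$. If $G$ is finite dimensional, then $G^\circ$ is an algebraic group.
See \cite[Section~1.6, Proposition~2.2.1, and Remark~2.2.3]{FK}.
\item[(F2)] If $\KK$ is uncountable, an irreducible variety is not a countable
union of proper closed subsets. Hence a constructible subset of $G_N$
contained in an immersed subgroup $H=\bigcup_nH_n$ lies, together with its
closure, in some $H_n$. In particular, the ind-structure of $H$ is determined
by the underlying subgroup; cf.\ \cite[Lemma~1.3.1]{FK}.
\item[(F3)] The adjoint action of $G$ on $\Lie G$ is regular, and
$d\Ad_e=\ad$ \cite[Lemmas~2.1 and~2.2]{PZ}.
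\end{enumerate}
By (F1), every point of a connected ind-group lies in the image of a family
parametrized by a curve. An ind-group is \emph{discrete} if its filtration
members are finite sets. Translations identify the tangent spaces at all
points, so this holds exactly when the Lie algebra is zero. In particular, a
homomorphism with injective differential has discrete kernel.

For families $\alpha:M\to G$ and $\beta:M'\to G$, we write $\alpha*\beta$ for
the family $(s,t)\mapsto\alpha(s)\beta(t)$ on $M\times M'$, and $\alpha^{-1}$
for the family $s\mapsto\alpha(s)^{-1}$.

\begin{definition}\label{def:generated}
Let $\alpha_1,\alpha_2,\ldots$ be families in $G$, repetitions being allowed.
Put $\nu_n:=\alpha_1*\cdots*\alpha_n$, let $\mu_n$ be the $*$-product of $n$
copies of $\nu_n*\nu_n^{-1}$, and let $H_n$ be the closure of the image of
$\mu_n$. We define
\[
 \wgen{\alpha_i\mid i\geq1}:=\bigcup_{n\geq1}H_n.
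\]
\end{definition}

The sets $H_n$ are irreducible and satisfy
\[
 e\in H_n\subseteq H_{n+1},\qquad H_n^{-1}=H_n,\qquad H_nH_n\subseteq H_{2n}.
\]
So their union is a connected immersed subgroup, independent of the
enumeration. The superscript refers to the weak closure of \cite{FK}.
If $G$ is connected, we may take the $G_N$ irreducible and choose resolutions
of singularities $\alpha_N:M_N\to G_N$, each marked at a point over $e$. Then
\begin{equation}\label{eq:resolutions}
 G=\wgen{\alpha_N\mid N\geq0}
\end{equation}
as ind-groups.

\subsection{Logarithmic derivatives}

Let $\alpha:M\to G$ be any morphism from a smooth variety. The morphism
$F(s,t):=\alpha(s)\alpha(t)^{-1}$ takes values in some $G_N$ and sends the
diagonal to $e$. The logarithmic derivative of $\alpha$ is the regular
$1$-form
\begin{equation}\label{eq:log}
 (\delta\alpha)_t(v):=dF_{(t,t)}(v,0)\in T_eG_N,\qquad v\in T_tM.
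\end{equation}
It is compatible with pullback along morphisms of smooth varieties, and
$\delta(q\circ\alpha)=dq_e\circ\delta\alpha$ for a homomorphism $q$.
For morphisms $\alpha,\beta:M\to G$ and $y\in\Lie G$, one has
\begin{align}
 \delta(\alpha\beta)&=\delta\alpha+\Ad(\alpha)\delta\beta,\qquad
 \delta(\alpha^{-1})=-\Ad(\alpha)^{-1}\delta\alpha,\label{eq:product}\\
 d\bigl(\Ad(\alpha)y\bigr)&=[\delta\alpha,\Ad(\alpha)y].\label{eq:adjoint}
\end{align}
These formulas are proved for curves in \cite[Lemma~2.6]{PZ}. They follow for
$M$ because each tangent vector of $M$ is tangent to a smooth curve.

\begin{lemma}\label{lem:adjoint}
Let $H$ be an immersed subgroup of $G$, and let $\fc\subseteq\fm$ be linear
subspaces of $\Lie G$. If $(\Ad(h)-1)\fm\subseteq\fc$ for all $h\in H$, then
$[\Lie H,\fm]\subseteq\fc$. The converse holds when $H$ is connected.
\end{lemma}

\begin{proof}
The first assertion follows by differentiating at $h=e$ and using (F3).
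For the converse, let $\gamma$ be a family in $H$ parametrized by a curve, and
let $y\in\fm$. In a local parameter $t$ at the marked point, write
$\Ad(\gamma)y=\sum_jy_jt^j$ and $\delta\gamma=\sum_jx_jt^j\,dt$.
Then $y_0=y$ and $x_j\in\Lie H$. By~\eqref{eq:adjoint},
\[
 (j+1)y_{j+1}=\sum_{i=0}^j[x_i,y_{j-i}].
\]
Induction gives $y_j\in\fc$ for $j\geq1$. The regular map
$(\Ad(\gamma)y-y)\bmod\fc$ therefore vanishes to infinite order at a point,
hence identically. The images of such curves cover $H$.
\end{proof}

Taking $\fc=\fm$, we see that a connected $H$ and its Lie algebra have the
same invariant subspaces in $\Lie G$.

\subsection{Distributions}

For a point $z$ of a variety $Z$, let $D(Z,z)$ be the space of linear forms on
$\cO_{Z,z}$ that vanish on some power of the maximal ideal. It is a coalgebra
whose primitive elements form $T_zZ$, and whose dual space is the completion
$\widehat\cO_{Z,z}$. The construction is functorial. It takes closed
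immersions to injections and products to tensor products. Thus the group law
makes
\[
 D(G):=\bigcup_ND(G_N,e)
\]
a bialgebra, with evaluation at $e$ as its unit $1$. Its space of primitive
elements is $\Lie G$.

For $x,y\in\Lie G$, one has $[x,y]=xy-yx$ in $D(G)$. Indeed, over
$\KK[\varepsilon,\eta]/(\varepsilon^2,\eta^2)$ the group commutator of the
points $e+\varepsilon x$ and $e+\eta y$ is $e+\varepsilon\eta[x,y]$
\cite[proof of Lemma~2.2]{PZ}, while that of the distributions
$1+\varepsilon x$ and $1+\eta y$ is $1+\varepsilon\eta(xy-yx)$.

\begin{lemma}\label{lem:enveloping}
For a Lie subalgebra $\h\subseteq\Lie G$, the natural homomorphism
$U(\h)\to D(G)$ is injective, and $U(\h)\cap\Lie G=\h$.
\end{lemma}

\begin{proof}
The map is a morphism of bialgebras. In characteristic zero, the primitive
elements of $U(\h)$ are the elements of $\h$ \cite[Chapter~II, \S1]{Bou}.
Suppose that the kernel contains a nonzero element $u$, and choose it of
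minimal degree $n$ for the standard filtration $(U_n)$. The counit vanishes on
$u$, so $\Delta u-u\otimes1-1\otimes u$ belongs to $U_{n-1}\otimes U_{n-1}$.
This space injects into $D(G)\otimes D(G)$, and our element maps to zero.
Hence $u$ is primitive and lies in $\h$, which is absurd.
By injectivity, an element of $U(\h)\cap\Lie G$ is primitive in $U(\h)$, so it
lies in $\h$.
\end{proof}

Let $\alpha:M\to G$ be a family with marked point $m$, and let
$t=(t_1,\ldots,t_r)$ be local parameters at $m$. The \emph{Taylor series} of
$\alpha$ is the element $a(t)\in D(G)[[t]]$ whose value on a function $f$ near
$e$ is the Taylor expansion of $f\circ\alpha$. Its constant term is $1$, and
its coefficients span $\alpha_*D(M,m)$. By the definition of the product in
$D(G)$, the Taylor series of a product of families is the product of their
Taylor series.

\begin{lemma}\label{lem:taylor}
A family $\alpha$ is tangent to a Lie subalgebra $\h$ if and only if
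$\alpha_*D(M,m)\subseteq U(\h)$. If $\alpha$ and $\beta$ are tangent to $\h$,
then so are $\alpha*\beta$ and $\alpha^{-1}$.
\end{lemma}

\begin{proof}
Let $x_j(t)\in(\Lie G)[[t]]$ be the expansion of
$\delta\alpha(\partial/\partial t_j)$ at $m$. The family
$F(s,t)=\alpha(s)\alpha(t)^{-1}$ has Taylor series $a(s)a(t)^{-1}$.
Differentiating in $s_j$ and setting $s=t$, we get from~\eqref{eq:log}
\begin{equation}\label{eq:ode}
 \frac{\partial a}{\partial t_j}=x_j\,a,\qquad j=1,\ldots,r.
\end{equation}
If all $x_j$ lie in $\h[[t]]$, then~\eqref{eq:ode} and induction on the degree
give $a\in U(\h)[[t]]$.

Conversely, suppose that $a\in U(\h)[[t]]$. Then also $a^{-1}\in U(\h)[[t]]$.
By~\eqref{eq:ode}, the coefficients of the $x_j$ lie in
$U(\h)\cap\Lie G=\h$. So the regular form $\delta\alpha\bmod\h$ vanishes to
infinite order at $m$. It is zero because $M$ is irreducible.

Finally, if $\beta$ has Taylor series $b$, then $\alpha*\beta$ and
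$\alpha^{-1}$ have Taylor series $a(s)b(t)$ and $a(t)^{-1}$.
\end{proof}

\section{The tangency lemma}\label{sec:tangency}

The closure of the image of a family may have several branches at $e$, some of
which are not reached from the marked point. To control all of them, we test
formal functions on algebraic curves.

\begin{lemma}\label{lem:branch}
Let $V$ be an irreducible variety, $W\subseteq V$ a dense open subset,
$v\in V$, and $f$ a nonzero element of $\widehat\cO_{V,v}$.
There are a smooth irreducible curve $C$, a point $p\in C$, and a morphism
$\gamma:C\to V$ such that $\gamma(p)=v$, the image of $\gamma$ meets $W$, and
$\gamma^*f\neq0$ in $\widehat\cO_{C,p}$.
\end{lemma}

\begin{proof}
If $V$ is a point, a constant map will do. Otherwise we may assume that $V$ is
affine of dimension $d\geq1$ and that $W=\{g\neq0\}$ for some nonzero
$g\in\cO(V)$. The ring $R:=\widehat\cO_{V,v}$ is reduced and equidimensional
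of dimension $d$, and $g$ is not a zero divisor in it. Choose a minimal prime
$P$ of $R$ with $f\notin P$. Then $fg\notin P$.

Noether normalization gives a finite morphism $\pi:V\to\mathbb A^d$ with
$\pi(v)=0$. The domain $R/P$ is finite over $A:=\KK[[x_1,\ldots,x_d]]$, and it
contains $A$ because its dimension is $d$. An integral equation of minimal
degree for $fg\bmod P$ has a nonzero constant term $a\in A$, and
$a\in fgR+P$.

Choose a line $\ell\subseteq\mathbb A^d$ through the origin on which the
initial form of $a$ is not identically zero. By lying over, there is a prime
$Q\supseteq P$ of $R$ such that $Q\cap A$ is the ideal of $\ell$.
We have $a\notin Q$, whence $fg\notin Q$. Also $\dim R/Q=1$.
Thus $Q$ defines a minimal prime of the completed local ring at $v$ of the
reduced curve $E:=\pi^{-1}(\ell)_{\mathrm{red}}$. These minimal primes
correspond to the points over $v$ in the normalization of $E$. So there are a
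component $C$ of this normalization and a point $p\in C$ over $v$ such that
$Q$ is the kernel of $R\to\widehat\cO_{C,p}$. The natural morphism
$\gamma:C\to V$ satisfies $\gamma^*f\neq0$ and $\gamma^*g\neq0$, as required.
\end{proof}

\begin{lemma}\label{lem:tangency}
Let $\alpha:M\to G$ be a family tangent to a Lie subalgebra $\h$, and set
$V:=\overline{\alpha(M)}$. Then
\[
 D(V,e)\subseteq U(\h)\qquad\text{and}\qquad T_eV\subseteq\h.
\]
\end{lemma}

\begin{proof}
The image of $\alpha$ contains a dense open subset $W$ of $V$. Let
$\gamma:C\to V$ be a morphism from a smooth irreducible curve such that
$\gamma(p)=e$ and $\gamma(C)$ meets $W$. We claim that $\gamma$ is tangent to
$\h$.

The projection $C\times_VM\to C$ is dominant, so $C\times_VM$ contains an
irreducible curve dominating $C$. Its normalization $C'$ comes with a dominant
morphism $\rho:C'\to C$ and a morphism $\sigma:C'\to M$ such that
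$\gamma\circ\rho=\alpha\circ\sigma$. The form
$\rho^*\delta\gamma=\sigma^*\delta\alpha$ takes values in $\h$.
Since $\rho$ is generically \'etale, $\delta\gamma\bmod\h$ vanishes on a dense
subset of $C$, and hence everywhere. This proves the claim.
By Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:curve-distributions}
 \gamma_*D(C,p)\subseteq D(V,e)\cap U(\h).
\end{equation}

Now let $f\in\widehat\cO_{V,e}=D(V,e)^*$ be a linear form vanishing on
$D(V,e)\cap U(\h)$. By~\eqref{eq:curve-distributions}, $\gamma^*f=0$ for every
$\gamma$ as above. Lemma~\ref{lem:branch} forces $f=0$.
Hence $D(V,e)\subseteq U(\h)$, and Lemma~\ref{lem:enveloping} gives
$T_eV\subseteq U(\h)\cap\Lie G=\h$.
\end{proof}

To put an ind-structure on $G(\h)$, we need to replace its generating curves
by countably many families.

\begin{lemma}\label{lem:countable}
For every Lie subalgebra $\h\subseteq\Lie G$, there are countably many
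families tangent to $\h$ whose images together contain the image of every
family parametrized by a curve and tangent to $\h$.
\end{lemma}

\begin{proof}
The filtration of $G$, the group operations, and a basis of $\h$ are defined
over a countable algebraically closed subfield $k\subseteq\KK$. We indicate
the models over $k$ by a subscript. Thus $D(G)=D(G_k)\otimes_k\KK$ and
$U(\h)=U(\h_k)\otimes_k\KK$. Up to isomorphism, only countably many families
are defined over $k$. We show that those tangent to $\h$ suffice.

Let $\gamma:C\to G$ be a family tangent to $\h$, where $C$ is a curve with
marked point $p$. Any point of $C$ lies in an affine neighbourhood of $p$, so
we may assume that $C$ is affine. By spreading out, we find a finitely
generated $k$-subalgebra $A\subseteq\KK$ with $S:=\operatorname{Spec}A$ smooth
over $k$, and the following data:
a smooth affine curve $\mathcal C\to S$ with geometrically irreducible fibres,
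a section $\sigma$, and a $k$-morphism $\Gamma:\mathcal C\to G_k$ with
$\Gamma\circ\sigma=e$. They give back $(C,p,\gamma)$ under the base change
$A\subseteq\KK$. We may also assume that a local parameter $t$ at $p$ comes
from $\cO(\mathcal C)$ and identifies the completion of $\cO(\mathcal C)$
along $\sigma$ with $A[[t]]$.

Expanding along $\sigma$ gives a Taylor series of $\Gamma$ in $t$ with
coefficients in $D(G_k)\otimes_kA$. Under the inclusion $A\subseteq\KK$, it
becomes the Taylor series of $\gamma$. By Lemma~\ref{lem:taylor}, its
coefficients lie in
\[
 \bigl(D(G_k)\otimes_kA\bigr)\cap\bigl(U(\h_k)\otimes_k\KK\bigr)
 =U(\h_k)\otimes_kA.
\]
Choose $s\in S(k)$ and expand these coefficients at $s$. We find that the full
Taylor series of $\Gamma$ at $\sigma(s)$ has coefficients in $U(\h_k)$.
The variety $\mathcal C\otimes_k\KK$ is smooth and irreducible. So
$\Gamma\otimes_k\KK$, marked at $\sigma(s)$, is a family defined over $k$ and
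tangent to $\h$. Its image contains $\gamma(C)$, because $C$ is the fibre of
$\mathcal C\otimes_k\KK\to S\otimes_k\KK$ over the point given by
$A\subseteq\KK$.
\end{proof}

\section{The closedness lemma}\label{sec:closed}

\begin{lemma}\label{lem:closed}
Let $q:G\to G'$ be a homomorphism of ind-groups with finite-dimensional kernel
$L$, and let $Z\subseteq G$ be a closed algebraic subset with $ZL^\circ=Z$.
Then $q(Z)$ is closed. If $L$ is discrete, then the morphism $Z\to q(Z)$ is
finite.
\end{lemma}

\begin{proof}
Let $y\in\overline{q(Z)}$. There are a smooth irreducible curve $C$, a point
$p\in C$, and a morphism $\gamma:C^*\to Z$, where $C^*:=C\setminus\{p\}$, such
that $q\circ\gamma$ extends to a morphism $\beta:C\to G'$ with $\beta(p)=y$.
To see this, extend $Z\to\overline{q(Z)}$ to a proper morphism from a variety
containing $Z$ as a dense open subset. Then take an irreducible curve that
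meets $Z$ and passes through a point over $y$, normalize it, and shrink.

By (F1), $L^\circ$ is an algebraic group; let $d$ be its dimension.
Consider the injective morphism
\[
 C^*\times C^*\times L^\circ\longrightarrow C\times C\times G_N,\qquad
 (s,t,h)\longmapsto\bigl(s,t,\gamma(s)h\gamma(t)^{-1}\bigr),
\]
with $N$ large enough. The closure $\Gamma$ of its image is irreducible of
dimension $d+2$. By density, every point $(s,t,g)\in\Gamma$ satisfies
\begin{equation}\label{eq:graph}
 q(g)=\beta(s)\beta(t)^{-1},
 \qquad\text{and}\qquad g\gamma(t)\in Z\ \text{ if }t\neq p.
\end{equation}

The variety $\Gamma$ contains $(t,t,e)$ for all $t\in C^*$, and so contains
$(p,p,e)$. Its subset $\{s=p\}$ is therefore nonempty. It is locally defined
by one equation, so its dimension is at least $d+1$. On the other hand,
\eqref{eq:graph} identifies the subset $\{s=t=p\}$ with a subset of
$L\cap G_N$, whose dimension is at most $d$. Hence $\Gamma$ contains a point
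$(p,t,g)$ with $t\neq p$. By~\eqref{eq:graph}, the element $g\gamma(t)$ lies
in $Z$ and maps to $\beta(p)=y$. Thus $q(Z)$ is closed.

Suppose now that $L$ is discrete. For every $r$, the homomorphism
$q\times\mathrm{id}:G\times\Ga^r\to G'\times\Ga^r$ has discrete kernel.
By the first part, $Z\times\mathbb A^r\to q(Z)\times\mathbb A^r$ is a closed
map. It follows that $Z\to q(Z)$ is universally closed
\cite[Tag~05JX]{Stacks}, hence proper. Its fibres are algebraic subsets of
cosets of $L$, so they are finite. A proper quasi-finite morphism is finite.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $H:=\wgen{\alpha_i\mid i\in I}$ and
$\h:=\langle\fv(\alpha_i)\mid i\in I\rangle_{\mathrm{Lie}}$.
Each $\alpha_i$ is a family in the ind-group $H$, so $\h\subseteq\Lie H$.
By Lemma~\ref{lem:taylor}, the families $\mu_n$ of
Definition~\ref{def:generated} are tangent to $\h$.
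Lemma~\ref{lem:tangency} gives $T_eH_n\subseteq\h$ for all $n$.
Hence $\Lie H=\h$.

Let $\fm$ be the sum of the spaces $\fv(\alpha)$ over all families in $G$.
Since $\Ad(g)\fv(\alpha)=\fv(g\alpha g^{-1})$, Lemma~\ref{lem:adjoint} shows
that $\fm$ is an ideal. Applying the first part to the
presentation~\eqref{eq:resolutions} of $G^\circ$, we obtain $\fm=\Lie G$.

A value $(\delta\alpha)_t(v)$ is the image of $v$ under the differential of
the family $s\mapsto\alpha(s)\alpha(t)^{-1}$, marked at $t$. The differential
of a $*$-product at the marked point is the sum of the differentials of the
factors. So every vector of $\fm$ has the form $d\beta_m(w)$ for a family
$\beta$ with marked point $m$. Restricting $\beta$ to a smooth curve tangent
to $w$ proves the assertion about velocities.

Finally, let $\alpha:M\to G$ be a family and $V:=\overline{\alpha(M)}$.
For $t$ in a dense open subset of $M$, the variety $V\alpha(t)^{-1}$ is smooth
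at $e$, and its tangent space contains the image of $(\delta\alpha)_t$.
These images already span $\fv(\alpha)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:image}]
Write $G$ as in~\eqref{eq:resolutions} and set
$H:=\wgen{q\circ\alpha_N\mid N\geq0}$. The sets $\overline{q(G_N)}$ form an
admissible filtration of $H$. Since
$\fv(q\circ\alpha_N)=dq_e(\fv(\alpha_N))$, Theorem~\ref{thm:main}, applied to
both $G$ and $H$, gives $\Lie H=\h$.

Put $B:=\overline{q(G)}=\overline H$ and $\fc:=[\h,\h]$. For a subspace
$\fm\supseteq\fc$ of $\Lie G'$, the set
\[
 S(\fm):=\{g\in G'\mid(\Ad(g)-1)\fm\subseteq\fc\}
\]
is closed by (F3). Lemma~\ref{lem:adjoint} gives $H\subseteq S(\h)$, whence
$B\subseteq S(\h)$ and $[\fb,\h]\subseteq\fc$. By the same lemma, this last
inclusion gives $H\subseteq S(\fb)$. Hence $B\subseteq S(\fb)$ and
$[\fb,\fb]\subseteq\fc$. This is Chevalley's classical argument; cf.\
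\cite[Section~7]{Bor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
(1) Let $H=\bigcup_nH_n$ be the immersed subgroup of $G'$ that
Corollary~\ref{cor:image} attaches to $q|_{G^\circ}$. It contains
$q(G^\circ)$, so it has countable index. Let $Y\ni e$ be an irreducible closed
algebraic subset of $G'$. By (F2), $Y\subseteq gH_n$ for some $g\in G'$ and
some $n$. Since $e\in Y$, we have $g\in H_n^{-1}$. Thus $Y$ lies in a
filtration member of $H$. By (F1), the spaces $T_eY$ exhaust $\Lie G'$.
Therefore $\Lie G'=\Lie H=dq_e(\Lie G)$.

(2) Set $L:=\ker q$ and $Z_N:=\overline{G_NL^\circ}$. By
Lemma~\ref{lem:closed}, the sets $q(Z_N)$ are closed. They cover $G'$, so they
form an admissible filtration by (F2). Let $U\subseteq G$ be open. The set
$Y:=G\setminus UL$ is closed, and it is the full preimage of
$G'\setminus q(U)$. Hence
\[
 q(Z_N)\setminus q(U)=q(Z_N\cap Y).
\]
The right-hand side is closed by Lemma~\ref{lem:closed}. Thus $q(U)$ is open.

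(3) By Lemma~\ref{lem:closed}, the morphism $G_N\to q(G_N)$ is finite. It is
bijective, and its differential is injective at every point, by translation.
Such a morphism is an isomorphism of varieties. As in~(2), the sets $q(G_N)$
form an admissible filtration of $G'$. So $q^{-1}$ is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Choose families $\alpha_i$, $i\in I$, as in Lemma~\ref{lem:countable}.
If $\KK$ is countable, we take all families tangent to $\h$, up to
isomorphism. Set $H:=\wgen{\alpha_i\mid i\in I}$.
Then $G(\h)\subseteq H$, and $\Lie H\subseteq\h$ by Theorem~\ref{thm:main}.

Let $H'$ be any connected immersed subgroup with $\Lie H'\subseteq\h$.
All families in $H'$ are tangent to $\h$, and those parametrized by curves
cover $H'$. Hence $H'\subseteq G(\h)$. In particular $H=G(\h)$, and this makes
$G(\h)$ a connected immersed subgroup. The inclusion $H'\to G(\h)$ is a
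morphism of ind-groups. For uncountable $\KK$, this follows from (F2). For
countable $\KK$, it holds because the families~\eqref{eq:resolutions} of $H'$
are among the $\alpha_i$.

Condition~(3) implies~(1), and (1) implies~(2) by~\eqref{eq:resolutions} and
Theorem~\ref{thm:main}. Assume~(2), and let $\alpha$ be one of the given
families. By Theorem~\ref{thm:main}, we may take $H'=\wgen{\alpha}$ above.
So $\fv(\alpha)\subseteq\Lie G(\h)$, and~(3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homomorphisms}]
Set
\[
 \widetilde G:=\wgen{(\alpha_i,\beta_i)\mid i\in I}\subseteq G\times G',
\]
and let $\pi$ and $\psi$ be the two projections. We filter $G$ and
$\widetilde G$ as in Definition~\ref{def:generated}, using the same
enumeration of $I$. By Theorem~\ref{thm:main}, the spaces $\fv(\alpha_i)$
generate $\Lie G$, and the vectors $(x,\varphi(x))$ with $x\in\fv(\alpha_i)$
generate $\Lie\widetilde G$. Thus $\Lie\widetilde G$ is the graph of
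$\varphi$. So $d\pi_e$ is bijective and $d\psi_e=\varphi\circ d\pi_e$.

It follows that $L:=\ker\pi$ is discrete. For $h\in L$, the map
$g\mapsto ghg^{-1}$ sends the irreducible variety $\widetilde G_n$ to a finite
set, so $h$ is central. The image $\pi(\widetilde G_n)$ is dense in $G_n$ by
construction and closed by Lemma~\ref{lem:closed}. Hence
$\widetilde G_n\to G_n$ is finite and surjective.

Now let $\KK=\CC$. We give all varieties the Euclidean topology. Fix $n$ and
$z\in G_n$. We claim that, on a neighbourhood of $z$ in $G_n$, the map $\pi$
has a continuous section with values in a filtration member of
$\widetilde G$. Write the fibre of $\widetilde G_n\to G_n$ over $z$ as
$\{h_1y,\ldots,h_ry\}$ with $h_j\in L$, and put
\[
 Y:=h_1^{-1}\widetilde G_n\cup\cdots\cup h_r^{-1}\widetilde G_n.
\]
The morphism $Y\to G_n$ has injective differential at $y$. So it maps some
open neighbourhood $W\subseteq Y$ of $y$ homeomorphically onto its image. The
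set $\widetilde G_n\cap\bigcup_jh_jW$ is a neighbourhood of the whole fibre in
$\widetilde G_n$. Since $\widetilde G_n\to G_n$ is proper and surjective, the
image of this set is a neighbourhood of $z$. This image is contained in
$\pi(W)$, so the inverse of $\pi|_W$ gives the required section.

Two continuous lifts of the same map, each with values in a filtration member
of $\widetilde G$, differ by a continuous map into a finite subset of $L$.
Such a map is locally constant. Consequently, the $L$-translates of our local
sections are the sheets of a covering space $\pi^{-1}(G_n)\to G_n$. For the
same reason, every path in a filtration member of $\widetilde G$ that lies
over $G_n$ is a path in this covering space.

Suppose that $G$ is simply connected, and let $h\in L$. Join $e$ to $h$ by a
path in an irreducible filtration member of $\widetilde G$. It projects to a
loop that is null-homotopic in some $G_n$. The lifts of this loop to the
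covering space $\pi^{-1}(G_n)$ are closed, so $h=e$.
By Theorem~\ref{thm:open}(3), $\pi$ is an isomorphism, and
$\psi\circ\pi^{-1}$ has differential $\varphi$.

For uniqueness, cf.\ \cite[Proposition~7.4.7]{FK}. If $q_1$ and $q_2$ have the
same differential and $\gamma$ is a family in $G$, then
$(q_1\circ\gamma)^{-1}(q_2\circ\gamma)$ has zero logarithmic derivative
by~\eqref{eq:product}. So it is constant and equal to $e$.
\end{proof}

\section{Algebraically generated groups, examples, and applications}
\label{sec:applications}

We regard a connected algebraic subgroup $H_i\subseteq G$ as a family, marked
at $e$. The values of its logarithmic derivative span $\Lie H_i$.

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
The first two assertions are cases of Theorems~\ref{thm:subgroups}
and~\ref{thm:main}. For the last one, apply the first assertion to the
ind-group $H$. The immersed subgroup $H(\h)$ contains all the $H_i$, so it
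equals $H$ as a set. By (F2), it equals $H$ as an ind-group.
Hence $\Lie H=\h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derivations}]
Fix generators $r_1,\ldots,r_m$ of $R$. Recording their images under an
automorphism and under its inverse identifies $\Aut R$ with a closed subset of
the countable-dimensional vector space $R^{2m}$. This makes $\Aut R$ an affine
ind-group acting regularly on $R$; cf.\ \cite{FK}. Its Lie algebra embeds into
$\Der R$, since a tangent vector at the identity is determined by its effect
on the $r_j$. A locally nilpotent derivation $\partial$ is tangent to the
algebraic subgroup $\{\exp(t\partial)\mid t\in\KK\}$.
It remains to apply Corollary~\ref{cor:algebraic} with $G=\Aut R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $\Lambda\subseteq\KK^*$ be a countably infinite subgroup. If $\KK$ is
countable, take $\Lambda=\KK^*$. Let $A$ be the tensor product, over all
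$\lambda\in\Lambda$, of the quantum tori
\[
 \KK\langle u_\lambda^{\pm1},v_\lambda^{\pm1}\rangle/
 (u_\lambda v_\lambda-\lambda v_\lambda u_\lambda).
\]
The ordered Laurent monomials form a countable basis of $A$. Let
$\tau:A\to\KK$ be the coefficient of $1$. If a product of two monomials is a
scalar, then these monomials commute. Hence $\tau(ab)=\tau(ba)$ for all
$a,b\in A$. So the linear form $\chi:=\tau\circ\operatorname{tr}$ on $M_2(A)$
vanishes on commutators, while $\chi(1)=2$.

Identified with the set of pairs of mutually inverse matrices, $\GL_2(A)$ is
an affine ind-group. Its Lie algebra embeds into $M_2(A)$. Let $H$ be the
immersed subgroup generated by the families
\[
 t\longmapsto1+tbE_{12},\qquad t\longmapsto1+tbE_{21},
\]
where $b$ runs through the monomials. By Theorem~\ref{thm:main}, $\Lie H$ is
generated by the matrices $bE_{12}$ and $bE_{21}$. Therefore
\begin{equation}\label{eq:traceless}
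 \chi(\Lie H)=0.
\end{equation}

The group $H$ contains all elementary matrices. So it contains
$\diag(u,u^{-1})$ for every unit $u$ of $A$, by Whitehead's identity. For
$u=u_\lambda$ and $v=v_\lambda$, we have
\[
 \diag(u,u^{-1})\,\diag(v,v^{-1})\,\diag\bigl((vu)^{-1},vu\bigr)
 =\diag(\lambda,1).
\]
Thus $H$ contains the scalar matrix
$\lambda=\diag(\lambda,1)^2\diag(\lambda^{-1},\lambda)$ for every
$\lambda\in\Lambda$.

Let $\Gm\subseteq\GL_2(A)$ be the group of scalars. By~\eqref{eq:traceless},
the multiplication homomorphism $H\times\Gm\to\GL_2(A)$ has injective
differential, and hence discrete kernel. So $H_n\cap\Gm$ is finite for every
filtration member $H_n$ of $H$, and $H_n\Gm$ is closed by
Lemma~\ref{lem:closed}. The sets $H_n\Gm$ make $H':=H\Gm$ a connected immersed
subgroup.

The inclusion $q:H\to H'$ and its differential are injective. The differential
is not surjective, because $\Lie H'$ contains the identity matrix and $\Lie H$
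does not. The closure of $H$ in $H'$ is a subgroup containing
$\overline\Lambda=\Gm$, so $q$ has dense image. If $\Lambda=\KK^*$, then $q$
is bijective. In this case an infinite proper subset of $\Gm$ is closed in $H$
but not in $H'$, so $q$ is not open.
\end{proof}

The next result is an exact counterpart of the commutator inclusion
\cite[Lemma~3.2]{PZ}. For connected immersed subgroups $A$ and $B$ of $G$,
choose families $\alpha_N$ and $\beta_N$ as in~\eqref{eq:resolutions}.
Let $[A,B]^w$ be the immersed subgroup generated by the families
\[
 \eta_N(s,t):=\alpha_N(s)\beta_N(t)\alpha_N(s)^{-1}\beta_N(t)^{-1}.
\]
It lies between the commutator subgroup $[A,B]$ and its closure.

\begin{corollary}\label{cor:commutator}
Set $\fa:=\Lie A$ and $\fb:=\Lie B$. If $[\fa,\fb]\subseteq\fa\cap\fb$, then
$\Lie[A,B]^w=[\fa,\fb]$.
\end{corollary}

\begin{proof}
The space $\fc:=[\fa,\fb]$ is a Lie subalgebra. By Lemma~\ref{lem:adjoint},
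the groups $A$ and $B$ preserve $\fa$, $\fb$, and $\fc$. Moreover, $A$ acts
trivially on $\fb/\fc$, and $B$ acts trivially on $\fa/\fc$.
Dropping the index $N$, we get from~\eqref{eq:product}
\[
 \delta\eta=\bigl(1-\Ad(\alpha\beta\alpha^{-1})\bigr)\delta\alpha
 +\Ad(\alpha)\bigl(1-\Ad(\beta\alpha^{-1}\beta^{-1})\bigr)\delta\beta.
\]
Both terms take values in $\fc$. Theorem~\ref{thm:main} gives
$\fc':=\Lie[A,B]^w\subseteq\fc$. Conversely, for $b\in B$ the morphism
$A\to[A,B]^w$, $a\mapsto aba^{-1}b^{-1}$, has differential $1-\Ad(b)$ at $e$.
Hence $(\Ad(b)-1)\fa\subseteq\fc'$, and Lemma~\ref{lem:adjoint} gives
$\fc\subseteq\fc'$.
\end{proof}

By induction, for connected $G$ each term of the derived or lower central
series of $\Lie G$ is the Lie algebra of a connected immersed subgroup. This
subgroup lies between the corresponding term for $G$ and its closure.
In particular, we recover the equality of derived lengths and of nilpotency
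classes proved in \cite[Theorem~1.1]{PZ}.

We finish with an instance of Theorem~\ref{thm:homomorphisms}. Let $\KK=\CC$
and $n\geq2$. Call a vector field on $\CC^n$ \emph{elementary} if it has the
form $f\,\partial/\partial x_i$, where $f$ is a monomial not involving $x_i$.
Let $\mathcal T_n\subseteq\Aut(\CC^n)$ be the immersed subgroup generated by
the flows of the elementary fields. It contains all tame automorphisms of
Jacobian one. By Jung's theorem, $\mathcal T_2$ is the group of all plane
automorphisms of Jacobian one. We write $\VF^0(\CC^n)$ for the Lie algebra of
polynomial vector fields of divergence zero.

\begin{corollary}\label{cor:tame}
Let $X$ be a complex affine variety. Differentiation is a bijection between
regular actions of $\mathcal T_n$ on $X$ and Lie algebra homomorphisms
$\VF^0(\CC^n)\to\VF(X)$ that send the elementary fields to locally nilpotent
fields.
\end{corollary}

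\begin{proof}
Regular actions are homomorphisms of ind-groups into $\Aut(X)$. Up to the
usual sign, $\Lie\Aut(X)$ is a Lie subalgebra of $\VF(X)$ containing the
locally nilpotent fields \cite[Theorem~5.1.1 and Proposition~7.2.4]{FK}.
By Theorem~\ref{thm:main}, $\Lie\mathcal T_n$ is generated by the elementary
fields. It is stable under $\SL_n(\CC)\subseteq\mathcal T_n$, and the
$\SL_n(\CC)$-conjugates of the elementary fields span $\VF^0(\CC^n)$
\cite{And}. Hence $\Lie\mathcal T_n=\VF^0(\CC^n)$.

We check that $\mathcal T_n$ is simply connected. For $s\in\CC$, consider the
deformations
\[
 g\longmapsto g-s\,g(0)
 \qquad\text{and, when }g(0)=0,\qquad
 g\longmapsto s^{-1}g(sx).
\]
The second extends to $s=0$, where it gives the linear part of $g$. Both are
morphisms in $(s,g)$. For $s\neq0$ they preserve $\mathcal T_n$, which
contains the translations and is normalized by the scalars. By (F2), when $g$
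stays in a filtration member of $\mathcal T_n$, both deformations stay in a
filtration member for all $s\in\CC$. They deform any loop to a loop in
$\SL_n(\CC)$, which is simply connected.

The differential of an action sends the elementary fields to generators of
$\Ga$-actions, that is, to locally nilpotent fields. Conversely, let $\varphi$
be a Lie algebra homomorphism with this property. Its image lies in
$\Lie\Aut(X)$. The flows of the images of the elementary fields provide the
families $\beta_i$ required in Theorem~\ref{thm:homomorphisms}.
That theorem gives a unique action with differential $\varphi$.
\end{proof}

\end{document}
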